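\documentclass[11pt]{llncs}
\usepackage{amssymb,amsmath,eucal}

\DeclareMathOperator{\al}{alph}
\DeclareMathOperator{\occ}{occ}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Alt}{\mathbb{A}}
\newcommand{\cut}{\mathfrak{C}}
\newcommand{\CI}[1]{\textup{\textsc{Check-Id}}$(#1)$}

\title{Identities of the Twisted Brauer Monoids $\B_3^\tau$ and $\B_4^\tau$\\ and of Partition Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Identity checking in the twisted Brauer monoid $\B_n^\tau$ is easy for $n\le2$ and is known to be $\mathsf{coNP}$-hard for $n\ge5$. We settle the two remaining degrees. For $\B_4^\tau$ the problem is $\mathsf{coNP}$-complete. For $\B_3^\tau$ it has intermediate complexity: identities of length $N$ can be checked in time $N^{O(\log N)}$, and under the Exponential Time Hypothesis they cannot be checked in time $N^{o(\log N)}$. We also determine the complexity of identity checking in all Brauer, partition, and twisted partition monoids.
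\end{abstract}

\section{Background I: The complexity of identity checking}

This paper determines how hard it is to recognize the identities of four families of diagram monoids. We use standard semigroup theory as presented in \cite{CP}, and the $\mathsf{NP}$-completeness of two problems listed in \cite{GJ}. The present section states the question and reviews what was known, and the next one introduces the monoids.

Words are formed from a countably infinite set $X$ of letters. For a word $w$, we write $|w|$ for its length, $\al(w)$ for its set of letters, and $\occ_v(w)$ for the number of occurrences of a word $v$ as a factor of $w$. A \emph{substitution} into a monoid $\M$ is a map $\varphi\colon X\to\M$, extended multiplicatively to words. Maps act on the right. An \emph{identity} $w\bumpeq w'$ is a pair of nonempty words; it \emph{holds} in $\M$ if $w\varphi=w'\varphi$ for all substitutions, and it is \emph{balanced} if $\occ_x(w)=\occ_x(w')$ for all $x\in X$. For a fixed $\M$, the problem \CI{\M} asks whether a given identity holds in $\M$. The size of the input is $N:=|ww'|$.

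The study of this problem goes back to \cite[Problem~2.4]{KS}. Among infinite monoids, polynomial algorithms are known, for instance, for the bicyclic monoid \cite{DJK} and for the Kauffman monoids $\mathcal{K}_3$ \cite{Chen} and $\mathcal{K}_4$ \cite{KV1}. Natural infinite monoids with hard identity checking were found by Kitov and Volkov \cite{KV2}, who proved that \CI{\B_n^\tau} is $\mathsf{coNP}$-hard for $n\ge5$. They adapted the method of \cite{AVG}, where identity checking is shown to be $\mathsf{coNP}$-complete in every finite semigroup with a nonsolvable subgroup. That method says nothing about the degrees 3 and 4, in which all subgroups are solvable.

We close this gap for the Brauer monoids $\B_n$, the partition monoids $\PP_n$, and their twisted versions. The outcome is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|c|c|c}
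 & $n\le2$ & $n=3$ & $n\ge4$\\ \hline
$\B_n$ & in $\mathsf{P}$ & in $\mathsf{P}$ & $\mathsf{coNP}$-complete\\
$\B_n^\tau$ & in $\mathsf{P}$ & time $N^{\Theta(\log N)}$ & $\mathsf{coNP}$-complete\\
$\PP_n$, $\PP_n^\tau$ & in $\mathsf{P}$ & $\mathsf{coNP}$-complete & $\mathsf{coNP}$-complete
\end{tabular}
\end{center}
The degrees $n\ge5$, the commutative monoids, and the easy case of $\B_3$ are included for completeness, with no claim of novelty.

Only one statement in the table is conditional. The lower bound for $\B_3^\tau$ assumes the \emph{Exponential Time Hypothesis} (ETH): for some $\delta>0$, no deterministic algorithm decides the satisfiability of 3-CNF formulas with $\nu$ variables in time $O(2^{\delta\nu})$. By \cite{IPZ}, ETH also excludes time $2^{o(m)}$, where $m$ is the number of clauses. Quasipolynomial lower bounds under ETH are known for equations with constants over certain finite algebras and groups \cite{IKK,We}. The accompanying upper bounds in \cite{IKK} depend on an unproved hypothesis about modular circuits, while our upper bound needs no hypothesis.

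Our starting point is the idea behind the treatment of $\mathcal{K}_4$ in \cite{KV1}. If one cuts the through wires of a diagram and pays for this with a negative circle, one obtains a retraction. It splits the singular diagrams into Rees matrix semigroups over abelian groups, where products are controlled by counting factors of length~2. We apply this idea in the presence of permutations. It shows that $\B_4^\tau$ has the same identities as $\B_4\times\B_3^\tau$, it describes the identities of $\PP_2^\tau$, and it provides the words that our reductions for $\B_3^\tau$ and $\B_4^\tau$ use to rule out unwanted substitutions.

\section{Background II: Brauer and partition monoids}
\label{sec:monoids}

Take $n\ge1$, a set $[n]=\{1,\dots,n\}$ of \emph{left points}, and a set $[n]'=\{1',\dots,n'\}$ of \emph{right points}. The \emph{partition monoid} $\PP_n$ consists of all partitions of $[n]\cup[n]'$. A block is an \emph{$\ell$-block} if it has only left points, an \emph{$r$-block} if it has only right points, and a \emph{$t$-block} otherwise. The \emph{rank} of a partition is its number of $t$-blocks.

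To multiply $\alpha$ by $\beta$, identify the right points of $\alpha$ with the left points of $\beta$, call them \emph{middle points}, and merge overlapping blocks into components. The product $\alpha\beta$ is the partition that the components induce on the remaining points. Let $\langle\alpha,\beta\rangle$ be the number of components consisting of middle points only. The \emph{twisted partition monoid} $\PP_n^\tau$ consists of the pairs $(\alpha;s)$ with $\alpha\in\PP_n$ and an integer $s\ge0$, multiplied by the rule
\[
(\alpha;s)(\beta;s')=(\alpha\beta;\,s+s'+\langle\alpha,\beta\rangle).
\]
We call $\xi=(\alpha;s)$ a \emph{diagram} with $s$ \emph{circles} and put $\bar\xi:=\alpha$. Restricting to partitions whose blocks all have two elements (\emph{wires}) gives the \emph{Brauer monoid} $\B_n$ and the \emph{twisted Brauer monoid} $\B_n^\tau$.

Let $\M$ be $\B_n$ or $\PP_n$. The map $\xi\mapsto\bar\xi$ is a homomorphism of $\M^\tau$ onto $\M$. Admitting all $s\in\mathbb{Z}$ gives a larger monoid $\widehat{\M}^\tau$, a device attributed to Auinger in \cite{KV1,KV2}. The partitions of rank $n$ form the symmetric group $\Sym_n$, a permutation $g$ having the blocks $\{p,(pg)'\}$. The alternating group is denoted by $\Alt_n$. The rank of a product is at most the rank of each factor, so the \emph{singular} elements, those of rank less than $n$, form an ideal.

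We need some standard facts; see \cite{Wi,FL,EMRT}. The \emph{left half} of $\alpha$ is the partition it induces on $[n]$, with the classes that come from $t$-blocks marked. The right half is defined dually. Two elements of $\M$ are $\mathcal{H}$-related exactly when both their halves agree, and $\mathcal{D}$-related exactly when their ranks agree. The monoid $\M$ is regular, and its maximal subgroups of rank $r$ are isomorphic to $\Sym_r$. If $f\in\PP_n$ is an idempotent of rank $r$, then $f\PP_nf\cong\PP_r$, where $\PP_0$ is trivial. Interchanging left and right points is an anti-automorphism $\alpha\mapsto\alpha^*$ that inverts permutations.

\begin{lemma}
\label{lem:basic}
Let $\M$ be $\B_n$ or $\PP_n$.
\begin{itemize}
\item[\emph{(a)}] An identity holds in $\M^\tau$ if and only if it is balanced and is satisfied by all substitutions of circle-free diagrams. Both \CI{\M} and \CI{\M^\tau} are in $\mathsf{coNP}$.
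\item[\emph{(b)}] If $u\bumpeq v$ holds in $\M$ and $y$ is a letter, then $uyv\bumpeq vyu$ holds in $\M^\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $c=(1;1)$ is central and has infinite order, and each diagram is a circle-free diagram times a power of $c$. This gives the criterion in (a). There are finitely many circle-free diagrams, so a failing substitution can be guessed and evaluated in polynomial time. In (b), the values of $u$ and $v$ differ only by a power of $c$.\qed
\end{proof}

\section{Rees matrix semigroups and jumps}

Let $G$ be a group and $(p_{\lambda i})$ a $\Lambda\times I$-matrix over $G\cup\{0\}$. The corresponding \emph{Rees matrix semigroup} consists of a zero and the triples in $I\times G\times\Lambda$. The product $(i,g,\lambda)(j,h,\mu)$ is $(i,gp_{\lambda j}h,\mu)$ if $p_{\lambda j}\ne0$ and is zero otherwise. The zero may be omitted when no $p_{\lambda j}$ is zero. The following fact is part of \cite[Proposition~1]{KV1} and can be read off from the multiplication rule.

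\begin{proposition}
\label{prop:rees}
Suppose that $w$ and $w'$ have the same first letter and the same last letter, and that $\occ_v(w)=\occ_v(w')$ whenever $|v|=2$. Then all Rees matrix semigroups over abelian groups satisfy $w\bumpeq w'$. In particular, they satisfy $x^2yx\bumpeq xyx^2$.\qed
\end{proposition}

The last identity yields two words whose values can differ only when all their letters take nonsingular values. Given a finite set $Z\subset X$ and nonempty words $p,q$ over $Z$, let $\Pi$ be the product of all letters of $Z$, and put
\begin{equation}
\label{eq:switch}
U:=p\,\Pi^{12},\quad V:=q\,\Pi^{12},\quad t:=U^2VU(UVU^2)^{11},\quad t':=(UVU^2)^{12}.
\end{equation}

\begin{lemma}
\label{lem:switch}
The identity $t\bumpeq t'$ is balanced. Let $\varphi$ be a substitution into $\B_n$ or $\B_n^\tau$, where $n\in\{3,4\}$.
\begin{itemize}
\item[\emph{(a)}] If the singular ideal of this monoid satisfies $x^2yx\bumpeq xyx^2$ and some letter of $Z$ has a singular value, then $t\varphi=t'\varphi$.
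\item[\emph{(b)}] If $Z\varphi\subseteq\Sym_n$, then $t'\varphi=1$ and $t\varphi=g(ghg^{-1}h^{-1})g^{-1}$, where $g=p\varphi$ and $h=q\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
The word $t'$ is obtained from $t$ by changing the prefix $U^2VU$ to $UVU^2$. In (a), both $U\varphi$ and $V\varphi$ are singular. In (b), the exponent of $\Sym_n$ divides 12, so $U\varphi=g$, $V\varphi=h$, and eleventh powers are inverses.\qed
\end{proof}

When permutations stand between singular factors, words of length 2 have to be replaced by \emph{jumps}, a notion that we adapt from \cite{Chen}. Enclose a word $w$ in end markers $\vdash$ and $\dashv$. For $x\in X\cup\{\vdash\}$ and $y\in X\cup\{\dashv\}$, a jump from $x$ to $y$ is an occurrence in ${\vdash}w{\dashv}$ of a factor $xuy$, where $u$ is a possibly empty word with $x,y\notin\al(u)$. Let $J_w(x,y)$ be the multiset of the words $u$ in these jumps. An occurrence of $x$ starts at most one of them, so $|J_w(x,y)|\le|w|$.

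In a \emph{triple} $(x,Y,y)$, we always assume that $Y\subseteq X$ and $x,y\notin Y$. Let $J_w(x,Y,y)$ consist of the members $u$ of $J_w(x,y)$ with $\al(u)\subseteq Y$. Equivalently, factorize
\begin{equation}
\label{eq:factor}
w=u_0x_1u_1\cdots x_ku_k,\qquad \al(u_j)\subseteq Y,\quad x_j\in X\setminus Y,
\end{equation}
and put $x_0:={\vdash}$, $x_{k+1}:={\dashv}$. Then $J_w(x,Y,y)$ lists the words $u_j$ with $x_j=x$ and $x_{j+1}=y$. The triple is \emph{outer} if $x$ or $y$ is a marker; in that case the list has at most one member.

For a group $G$, we consider three conditions on an identity $w\bumpeq w'$. Each compares the multisets of values $J_w(x,Y,y)\gamma$ and $J_{w'}(x,Y,y)\gamma$ under every substitution $\gamma\colon X\to G$.
\begin{itemize}
\item $\mathrm{Out}(G)$: they are equal for all outer triples.
\item $\mathrm{Set}(G)$: they have the same underlying set for all triples.
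\item $\mathrm{Mult}(G)$: they are equal for all triples.
\end{itemize}
Each condition implies the preceding one. The last one forces the identity to be balanced, since $\occ_x(w)=\sum_y|J_w(x,\varnothing,y)|$.

A triple $(x,Y,y)$ is \emph{essential} if $Y=\al(u)$ for some $u$ in $J_w(x,y)$ or $J_{w'}(x,y)$. The essential triples can be listed in polynomial time.

\begin{lemma}
\label{lem:essential}
Fix $x$, $y$, and an integer-valued function $F$ on words. If the sums of $F$ over $J_w(x,Y,y)$ and over $J_{w'}(x,Y,y)$ agree whenever the triple is essential, then they agree for every $Y$.
\end{lemma}

\begin{proof}
Let $D(A)$ be the sum of $F(u)$ over the $u\in J_w(x,y)$ with $\al(u)=A$, minus the analogous sum for $w'$. If there are no such words for either $w$ or $w'$, then $D(A)=0$. Otherwise $(x,A,y)$ is essential and $\sum_{A'\subseteq A}D(A')=0$. Induction on $|A|$ gives $D(A)=0$ for all finite $A$.\qed
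\end{proof}

\section{Structure and identities of $\B_3^\tau$}

A singular diagram in $\B_3^\tau$ is determined by its only $t$-wire $\{i,\lambda'\}$ and its number $m$ of circles. We denote it by $(i,m,\lambda)$. With $\delta$ the Kronecker symbol and $g,h\in\Sym_3$, we have
\begin{equation}
\label{eq:B3}
(i,m,\lambda)(j,m',\mu)=(i,m+m'+\delta_{\lambda j},\mu),\qquad g(i,m,\lambda)h=(ig^{-1},m,\lambda h).
\end{equation}
The same rules hold in $\widehat{\B}_3^\tau$, whose singular ideal is therefore a Rees matrix semigroup over $\mathbb{Z}$. Hence Lemma~\ref{lem:switch}(a) applies to $\B_3^\tau$.

\begin{theorem}
\label{thm:B3}
An identity $w\bumpeq w'$ holds in $\B_3$ if and only if it satisfies $\mathrm{Out}(\Sym_3)$. Furthermore, the following are equivalent:
\begin{itemize}
\item[\emph{(a)}] $w\bumpeq w'$ holds in $\B_3^\tau$;
\item[\emph{(b)}] for every triple, every $\gamma\colon X\to\Sym_3$, and all $p,q\in[3]$, the multisets $J_w(x,Y,y)$ and $J_{w'}(x,Y,y)$ have equally many members $u$ with $p(u\gamma)=q$;
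\item[\emph{(c)}] $w\bumpeq w'$ satisfies $\mathrm{Mult}(\Sym_3)$.
\end{itemize}
\end{theorem}

\begin{proof}
A circle-free substitution $\varphi$ agrees with some $\gamma\colon X\to\Sym_3$ on a set $Y$ and sends each $x\notin Y$ to some $(i_x,0,\lambda_x)$. In the notation of \eqref{eq:factor}, we have $w\varphi=w\gamma$ if $k=0$, and otherwise
\begin{equation}
\label{eq:value}
w\varphi=\Bigl(i_{x_1}(u_0\gamma)^{-1},\ \bigl|\{j: 0<j<k,\ \lambda_{x_j}(u_j\gamma)=i_{x_{j+1}}\}\bigr|,\ \lambda_{x_k}(u_k\gamma)\Bigr).
\end{equation}
So $\mathrm{Out}(\Sym_3)$ is sufficient for $\B_3$, and (c) implies (a) by Lemma~\ref{lem:basic}.

Now fix $Y$ and $\gamma$, and let all $i_x,\lambda_x$ vary. The value $w\varphi$ is a permutation exactly when $k=0$. If $k>0$, the first entry in \eqref{eq:value}, as a function of the $i_x$, determines $x_1$ and $u_0\gamma$. Likewise the last entry determines $x_k$ and $u_k\gamma$. So $\mathrm{Out}(\Sym_3)$ is necessary for $\B_3$.

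(a)$\Rightarrow$(b). Outer triples have just been handled. Fix $Y$ and $\gamma$. For letters $x,y\notin Y$, let $d_{xy}(p,q)$ be the difference of the two numbers in (b). By \eqref{eq:value}, $\sum_{x,y}d_{xy}(\lambda_x,i_y)=0$ for all choices of the $\lambda_x$ and $i_y$. Fix $x,y$ and write $d=d_{xy}$. Take the alternating sum of the four equations in which $\lambda_x\in\{p,p'\}$, $i_y\in\{q,q'\}$, and all other parameters are kept fixed. It reads
\begin{equation}
\label{eq:second}
d(p,q)-d(p',q)-d(p,q')+d(p',q')=0.
\end{equation}
Every row and column of the matrix $d$ sums to $D:=|J_w(x,Y,y)|-|J_{w'}(x,Y,y)|$, which does not depend on $\gamma$. For the trivial $\gamma$ we have $d(p,q)=D\delta_{pq}$, and \eqref{eq:second} with $p=q\ne p'=q'$ gives $D=0$. For an arbitrary $\gamma$, summing \eqref{eq:second} over $p'$ and $q'$ now gives $9d(p,q)=0$.

(b)$\Rightarrow$(c). Fix a triple. Let $\mu_\gamma(g)$ be the multiplicity of $g$ in $J_w(x,Y,y)\gamma$ minus its multiplicity in $J_{w'}(x,Y,y)\gamma$. An even $g$ and an odd $h$ in $\Sym_3$ agree at some point $p$, and they are the only permutations sending $p$ to $pg$. Hence $\mu_\gamma(g)+\mu_\gamma(h)=0$, so $\mu_\gamma$ is a multiple of the sign function for every $\gamma$. Let $\gamma'$ be $\gamma$ followed by the homomorphism of $\Sym_3$ onto its subgroup $\{1,(1\,2)\}$. Then $\mu_{\gamma'}$ vanishes on 3-cycles, and thus everywhere. Since $\mu_{\gamma'}(1)=3\mu_\gamma(1)$, we get $\mu_\gamma=0$.\qed
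\end{proof}

Condition (b) ranges over exponentially many substitutions. However, the numbers it compares are at most $N$, so it is enough to compare them modulo a power of 3 with logarithmic exponent. We combine this observation with the familiar encoding of words over $\Sym_3$ by polynomials (cf.\ \cite{BL}) and with the modulus-amplifying polynomials of Toda \cite{To}, in the form due to Beigel and Tarui \cite{BT}.

\begin{lemma}
\label{lem:amplify}
Let $1\le r\le N$ and $p,q\in[3]$, and let $J,J'$ be lists of at most $r$ words of length at most $N$. One can decide in deterministic time $N^{O(1+\log r)}$ whether, for every $\gamma\colon X\to\Sym_3$, the lists have equally many members $u$ with $p(u\gamma)=q$.
\end{lemma}

\begin{proof}
Identify $[3]$ with $\mathbb{Z}/3\mathbb{Z}$. The permutations of this set are precisely the maps $s\mapsto\varepsilon s+\alpha+\beta$ with $\varepsilon,\alpha,\beta\in\{\pm1\}$. Introduce variables $\varepsilon_z,\alpha_z,\beta_z$ for each letter $z$ occurring in the lists. Let $\nu$ be the total number of variables. Each point of $\{\pm1\}^\nu$ describes a substitution $\gamma$ on these letters, and all substitutions arise in this way. For $u=z_1\cdots z_\ell$, define the integer polynomial
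\[
f_u:=p\prod_{j=1}^{\ell}\varepsilon_{z_j}+\sum_{i=1}^{\ell}(\alpha_{z_i}+\beta_{z_i})\prod_{j=i+1}^{\ell}\varepsilon_{z_j}-q.
\]
It has at most $2N+2$ terms, and $p(u\gamma)=q$ exactly when its value is divisible by~3.

Let $k$ be the least integer with $3^k>r$, and put
\[
Q(T):=(1-T^2)^k\sum_{j=0}^{k-1}\binom{k+j-1}{j}T^{2j}.
\]
If $3\nmid s$, then $3\mid1-s^2$, so $Q(s)\equiv0\pmod{3^k}$. The sum is a truncation of the power series of $(1-T^2)^{-k}$, so $T^{2k}$ divides $Q(T)-1$ in $\mathbb{Z}[T]$. Thus $Q(s)\equiv1\pmod{3^k}$ if $3\mid s$. At each point of $\{\pm1\}^\nu$, the polynomial
\[
\Delta:=\sum_{u\in J}Q(f_u)-\sum_{u\in J'}Q(f_u)
\]
is therefore congruent modulo $3^k$ to the difference of the two numbers to be compared. This difference has absolute value at most $r<3^k$. So we have to decide whether $\Delta$ vanishes modulo $3^k$ on $\{\pm1\}^\nu$.

Expand $\Delta$, reduce exponents modulo 2 and coefficients modulo $3^k$, and collect like terms. As $\deg Q<4k$, this takes time $N^{O(k)}$. The result is a multilinear polynomial $\Delta_0$ with the same values modulo $3^k$ on $\{\pm1\}^\nu$. For each multilinear monomial $\chi$, the sum of $\chi\Delta_0$ over $\{\pm1\}^\nu$ is $2^\nu$ times the coefficient of $\chi$ in $\Delta_0$. Since 2 is invertible modulo $3^k$, all values of $\Delta_0$ vanish if and only if all its coefficients do.\qed
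\end{proof}

For the lower bound, we split a formula into about $\sqrt m$ groups of clauses, a device used in \cite{IKK,We}. The conjunction of the groups will be computed by the circles.

\begin{proposition}
\label{prop:eth}
Given a 3-CNF formula with $m\ge1$ clauses, one can construct in time $2^{O(\sqrt m)}$ an identity that fails in $\B_3^\tau$ if and only if the formula is satisfiable.
\end{proposition}

\begin{proof}
Regard the variables $z_1,\dots,z_\nu$ of the formula as letters; here $\nu\le3m$. Encode truth assignments by vectors $\varepsilon\in\{\pm1\}^\nu$. Put $k:=\lceil\sqrt m\,\rceil$ and distribute the clauses among $k$ groups of at most $k$ clauses. For $h\in[k]$, let $f_h(\varepsilon)\in\mathbb{Z}/3\mathbb{Z}$ be 1 if $\varepsilon$ satisfies all clauses of the $h$-th group, and 0 otherwise. This function depends on at most $3k$ coordinates. By interpolation, we find in time $2^{O(k)}$ a list $\mathcal{L}_h$ of at most $2^{3k+1}$ subsets of $[\nu]$, with repetitions allowed, such that
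\[
f_h(\varepsilon)=\sum_{S\in\mathcal{L}_h}\ \prod_{j\in S}\varepsilon_j\quad\text{in }\mathbb{Z}/3\mathbb{Z}.
\]

Take new letters $a,b,x$. Define $t,t'$ by \eqref{eq:switch} with $Z=\{a,b,z_1,\dots,z_\nu\}$, $p=a$, and $q=b$. Write $z_S:=\prod_{j\in S}z_j$. For a word $s$ and a set $I\subseteq[k]$, put
\[
F_h(s):=\prod_{S\in\mathcal{L}_h}z_S\,s\,z_S^5,\qquad
u_I:=\prod_{h=1}^kF_h(t_{I,h}),
\]
where $t_{I,h}:=t$ if $h\in I$ and $t_{I,h}:=t'$ otherwise. Our identity is
\begin{equation}
\label{eq:ethid}
\Bigl(\prod_{|I|\text{ even}}(x^6u_I)^6\Bigr)x^6\ \bumpeq\ \Bigl(\prod_{|I|\text{ odd}}(x^6u_I)^6\Bigr)x^6.
\end{equation}
It can be written down in time $2^{O(k)}$. Each product has $2^{k-1}$ factors and $t\bumpeq t'$ is balanced, so \eqref{eq:ethid} is balanced. Thus it suffices to examine a circle-free substitution $\varphi$.

If some letter of $Z$ has a singular value, all $u_I$ have the same value by Lemma~\ref{lem:switch}(a), and the two sides agree. So let $Z\varphi\subseteq\Sym_3$. Then $t'\varphi=1$ and $g:=t\varphi\in\Alt_3$. Let $\varepsilon_j$ be the sign of $z_j\varphi$. Conjugation by an even permutation fixes $g$, and conjugation by an odd one inverts it. Hence $F_h(t)\varphi=g^{f_h(\varepsilon)}$ and $F_h(t')\varphi=1$. In the group ring $\mathbb{Z}[\Alt_3]$, this gives
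\begin{equation}
\label{eq:ring}
\sum_{I\subseteq[k]}(-1)^{|I|}\,u_I\varphi=\prod_{h=1}^k\bigl(1-g^{f_h(\varepsilon)}\bigr).
\end{equation}

If $x\varphi\in\Sym_3$, both sides of \eqref{eq:ethid} take the value 1. If $x\varphi=(i,0,\lambda)$, both values have the $t$-wire $\{i,\lambda'\}$. By \eqref{eq:B3}, their numbers of circles differ by $6\sum(-1)^{|I|}$, the sum being over all $I$ with $\lambda(u_I\varphi)=i$. This is six times the coefficient in \eqref{eq:ring} of the unique element of $\Alt_3$ sending $\lambda$ to $i$. As $i$ and $\lambda$ are arbitrary, the identity fails if and only if \eqref{eq:ring} is nonzero for some map $Z\to\Sym_3$.

If $\varepsilon$ does not satisfy the formula, some factor in \eqref{eq:ring} is zero. If the formula is satisfiable, choose the $z_j\varphi$ so that $\varepsilon$ satisfies it, and choose noncommuting $a\varphi,b\varphi$. Then $g$ is a 3-cycle and \eqref{eq:ring} equals $(1-g)^k$. This is nonzero, as one sees by mapping $g$ to a primitive complex cube root of unity.\qed
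\end{proof}

We can now prove our first main result.

\begin{theorem}
\label{thm:quasi}
The problem \CI{\B_3^\tau} is solvable in deterministic time $N^{O(\log N)}$. If ETH holds, it is not solvable in time $N^{o(\log N)}$, and it is neither in $\mathsf{P}$ nor $\mathsf{coNP}$-hard. The problem \CI{\B_3} is in $\mathsf{P}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:essential} to the indicator function of the property $p(u\gamma)=q$. It shows that condition (b) of Theorem~\ref{thm:B3} need only be tested on essential triples. Lemma~\ref{lem:amplify} does this in time $N^{O(\log N)}$. The condition $\mathrm{Out}(\Sym_3)$ is condition (b) restricted to outer triples. For these $r=1$, so the time is polynomial.

By Proposition~\ref{prop:eth}, an algorithm with running time $N^{o(\log N)}=2^{o(\log^2N)}$ would decide satisfiability in time $2^{o(m)}$. If the problem were $\mathsf{coNP}$-hard, our algorithm would decide satisfiability in quasipolynomial time. Both conclusions contradict ETH.\qed
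\end{proof}

\begin{remark}
Theorem~\ref{thm:quasi} can be read as a statement about a finitely generated monoid of integer $3\times3$-matrices. Let $\mathbf{e}_1,\mathbf{e}_2,\mathbf{e}_3$ be the standard row vectors and $\mathbf{1}$ their sum. Send $(g;m)$ with $g\in\Sym_3$ to $2^m$ times the permutation matrix of $g$, and send $(i,m,\lambda)$ to $2^m(\mathbf{1}+\mathbf{e}_i)^{\mathsf T}\mathbf{e}_\lambda$. By \eqref{eq:B3}, this is a faithful representation of $\B_3^\tau$.
\end{remark}

\section{Structure and identities of $\B_4^\tau$}

We define the cutting map for $\M=\B_4$ and $\M=\PP_2$ at the same time. Let $\xi\in\widehat{\M}^\tau$ be singular. If $\xi$ has rank 0, put $\xi\cut:=\xi$. Otherwise $\xi$ has two $t$-wires (for $\B_4$) or one $t$-block (for $\PP_2$). Write the union of its $t$-blocks as $L_\xi\cup R_\xi'$ with $L_\xi,R_\xi\subseteq[n]$. The diagram $\xi\cut$ is obtained by replacing the $t$-blocks with the two blocks $L_\xi$ and $R'_\xi$ and subtracting one circle.

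On planar Brauer diagrams this is the map of \cite{KV1}. Its circle-free version appears in \cite{EMRT}, and it is used in \cite{ER} to study congruences of twisted partition monoids.

\begin{lemma}
\label{lem:cut}
Let $\M$ be $\B_4$ or $\PP_2$. For singular $\xi,\eta\in\widehat{\M}^\tau$ and nonsingular $g,h\in\widehat{\M}^\tau$, we have $(\xi\eta)\cut=\xi\cut\cdot\eta\cut$ and $(g\xi h)\cut=g\cdot\xi\cut\cdot h$.
\end{lemma}

\begin{proof}
Multiplication by $g$ and $h$ only relabels points and changes the number of circles by a constant, which gives the second equality.

Both sides of the first equality have rank 0, and the $\ell$-blocks of $\xi\cut\cdot\eta\cut$ are those of $\xi\cut$. All $\ell$-blocks of $\xi$ survive in $\xi\eta$. If $\xi$ has positive rank, then $L_\xi$ either is an $\ell$-block of $\xi\eta$ or equals $L_{\xi\eta}$. So $(\xi\eta)\cut$ also has the $\ell$-blocks of $\xi\cut$. The $r$-blocks are treated dually.

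It remains to count circles. Let $\rho(\zeta)$ be 1 if $\zeta$ has positive rank and 0 otherwise. View $R_\xi$ and $L_\eta$, whenever they are defined, as sets of middle points, and call them \emph{ends}. The $r$-blocks of $\xi\cut$ and the $\ell$-blocks of $\eta\cut$ group the middle points into components, each of which is a new circle of $\xi\cut\cdot\eta\cut$. The components containing no end are exactly the new circles of $\xi\eta$.

If both ends are defined, they lie in the same component if and only if $\xi\eta$ has positive rank. For $\PP_2$ this is the definition of the product. For $\B_4$ the components are cycles and the ends are edges. Removing two edges from one cycle leaves two paths from $R_\xi$ to $L_\eta$, whereas removing them from different cycles leaves a path that joins the two points of $R_\xi$.

In all cases, then, exactly $\rho(\xi)+\rho(\eta)-\rho(\xi\eta)$ components contain an end. Cutting the two factors subtracts $\rho(\xi)+\rho(\eta)$ circles. So $\xi\cut\cdot\eta\cut$ has $\rho(\xi\eta)$ fewer circles than $\xi\eta$, and the same is true of $(\xi\eta)\cut$.\qed
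\end{proof}

A diagram of rank 0 will be written as $[i,m,\lambda]$, where $i$ and $\lambda$ are its left and right halves and $m$ is its number of circles. If $p_{\lambda j}$ denotes the number of classes in the join of the partitions $\lambda$ and $j$, then
\begin{equation}
\label{eq:rank0}
[i,m,\lambda][j,m',\mu]=[i,m+m'+p_{\lambda j},\mu].
\end{equation}
So the image of $\cut$ is a Rees matrix semigroup over $\mathbb{Z}$.

\begin{proposition}
\label{prop:B4}
\emph{(a)} The singular ideal of $\B_4$ satisfies $x^2yx\bumpeq xyx^2$.

\emph{(b)} The monoid $\B_4^\tau$ embeds in $\B_4\times\B_3^\tau$ and has the same identities as this product.
\end{proposition}

\begin{proof}
(a) When circles are ignored, $\cut$ becomes a retraction of the singular ideal of $\B_4$ onto the rectangular band of partitions of rank 0. Together with the Rees quotient by this band, it separates all singular elements. The quotient is a regular principal factor of a finite monoid, so it is a Rees matrix semigroup over $\Sym_2$. Proposition~\ref{prop:rees} applies to both the band and the quotient.

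(b) Number the three perfect matchings of $[4]$ by $1,2,3$. Their permutation by $\Sym_4$ gives a homomorphism $g\mapsto\tilde g$ onto $\Sym_3$. In \eqref{eq:rank0} we have $p_{\lambda j}=1+\delta_{\lambda j}$. By \eqref{eq:B3}, the map $[i,m,\lambda]\mapsto(i,m+1,\lambda)$ is then a homomorphism into $\widehat{\B}_3^\tau$, and it turns multiplication by $g$ on either side into multiplication by $\tilde g$.

Define $\theta$ on singular diagrams as $\cut$ followed by this map, and put $(g;m)\theta:=(\tilde g;m)$ for $g\in\Sym_4$. By Lemma~\ref{lem:cut}, $\theta$ is a homomorphism. It never decreases the number of circles, so it maps $\B_4^\tau$ into $\B_3^\tau$. The number of circles of $\xi$ can be recovered from $\xi\theta$ and the rank of $\xi$. Hence $\xi\mapsto(\bar\xi,\xi\theta)$ is injective. Finally, $\B_4$ is a quotient of $\B_4^\tau$, and $\B_3^\tau$ embeds in $\B_4^\tau$ by adding the wire $\{4,4'\}$.\qed
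\end{proof}

\begin{theorem}
\label{thm:B4}
Both \CI{\B_4} and \CI{\B_4^\tau} are $\mathsf{coNP}$-complete.
\end{theorem}

\begin{proof}
Given a graph on the vertex set $[m]$, we construct in polynomial time an identity that fails in $\B_4$ if the graph is 3-colorable and holds in $\B_4^\tau$ otherwise. Since 3-colorability is $\mathsf{NP}$-complete \cite{GJ}, this and Lemma~\ref{lem:basic} prove both claims.

Define $t,t'$ by \eqref{eq:switch} with $Z=\{a,b,z_1,\dots,z_m\}$, $p=a^2$, and $q=b^2$. Take a new letter $x$ and put
\[
e:=x^{12},\qquad s_{ij}:=z_iz_j^{11},\qquad W:=e\prod(s_{ij}\,e\,s_{ij}\,t\,e),
\]
the product being over all edges $\{i,j\}$ with $i<j$. Our identity is
\begin{equation}
\label{eq:colid}
W(te)^{12}\bumpeq W(t'e)^{12}.
\end{equation}
Below we use the same symbol for a word and for its value.

Two observations will be used. First, the squares in $\Sym_4$ are exactly the elements of $\Alt_4$. So if all letters of $Z$ are permutations, then $t$ lies in the Klein four-group, the commutator subgroup of $\Alt_4$. In particular, $t$ preserves each perfect matching of $[4]$. Since $\Alt_4$ is nonabelian, we can arrange $t\ne1$, and after conjugating $a$ and $b$ we can arrange $t=(1\,3)(2\,4)$.

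Second, suppose that $e\in\B_4$ has rank 2, with $\ell$-wire $L$ and $r$-wire $R'$. Denote complements in $[4]$ by the superscript $\mathrm{c}$. For $g\in\Sym_4$, the two $t$-wires of $eg$ end at $(Rg)^{\mathrm c}$, and therefore
\begin{equation}
\label{eq:rank2}
ege\text{ has rank 2}\iff Rg\ne L^{\mathrm c}.
\end{equation}

Suppose that the graph is 3-colorable, and use the three matchings as colors. Let $x$ have the wires $\{1,2\}$, $\{1',2'\}$, $\{3,3'\}$, $\{4,4'\}$, so that $e=x$ and $L=R=\{1,2\}$. Let $z_i$ map the matching $\pi=\{R,R^{\mathrm c}\}$ to the color of $i$, and arrange $t=(1\,3)(2\,4)$. For each edge, neither $s_{ij}$ nor $s_{ij}t$ preserves $\pi$. By \eqref{eq:rank2}, $W$ is a product of elements of the maximal subgroup containing $e$. The right side of \eqref{eq:colid} equals $W$ and has rank 2. The left side has rank 0, because $Rt=L^{\mathrm c}$.

Conversely, suppose that \eqref{eq:colid} fails in $\B_4^\tau$. Squares commute in $\Sym_3$, so Lemmas~\ref{lem:basic} and~\ref{lem:switch} show that $\B_3^\tau$ satisfies $t\bumpeq t'$, and hence \eqref{eq:colid}. By Proposition~\ref{prop:B4}(b), the identity fails under some substitution into $\B_4$. By Proposition~\ref{prop:B4}(a) and Lemma~\ref{lem:switch}, all letters of $Z$ are then permutations and $t'=1$. The element $e$ is idempotent, so the failure means that
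\[
W(te)^{12}\ne W.
\]
This excludes $e=1$. It also excludes the case where $W$ has rank 0, since then $Wt=W=We$. Thus $e$ and $W$ have rank 2.

If $ete$ had rank 2, it would lie in the two-element group with identity $e$, and we would get $W(te)^{12}=W(ete)^{12}=W$. So $Rt=L^{\mathrm c}$ by \eqref{eq:rank2}. Now $Rt\in\{R,R^{\mathrm c}\}$, and $R\ne L^{\mathrm c}$ because $e^2=e$. Hence $L=R$ and $Rt=R^{\mathrm c}$.

For each edge, the factors $es_{ij}e$ and $es_{ij}te$ of $W$ have rank 2. The first gives $Rs_{ij}\ne R^{\mathrm c}$. The second gives $Rs_{ij}t\ne Rt$, that is, $Rs_{ij}\ne R$. So $s_{ij}=z_iz_j^{-1}$ moves the matching $\pi=\{R,R^{\mathrm c}\}$, and $i\mapsto\pi z_i$ is a proper 3-coloring.\qed
\end{proof}

\section{Structure and identities of partition monoids}

We begin with degree 2, where the cutting map leads to polynomial algorithms. A partition of rank 1 in $\PP_2$ is determined by its $t$-block $L\cup R'$, and we denote it by $(L,R)$. For $g,h\in\Sym_2$ we have $g(L,R)h=(Lg^{-1},Rh)$. If $R_1\cap L_2=\varnothing$, the product $(L_1,R_1)(L_2,R_2)$ has rank 0. Otherwise it equals $(L_1,R_2)$, with one new circle if $R_1=L_2$ is a singleton and with none in the remaining cases. Let $\mathbb{E}$ be the trivial group.

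\begin{theorem}
\label{thm:P2}
An identity holds in $\PP_2$ if and only if it satisfies $\mathrm{Set}(\Sym_2)$. It holds in $\PP_2^\tau$ if and only if it satisfies $\mathrm{Set}(\Sym_2)$ and $\mathrm{Mult}(\mathbb{E})$. Both \CI{\PP_2} and \CI{\PP_2^\tau} are in $\mathsf{P}$.
\end{theorem}

\begin{proof}
For necessity, fix $Y$ and $\gamma\colon X\to\Sym_2$. We use substitutions that agree with $\gamma$ on $Y$ and send each $z\notin Y$ to some $(L_z,R_z)$. Sets that are not specified are equal to $\{1,2\}$.

In the notation of \eqref{eq:factor}, the value of $w$ is the permutation $w\gamma$ if $k=0$. If $k>0$ and the $L_z$ are arbitrary singletons, it is $(L_{x_1}(u_0\gamma)^{-1},\{1,2\})$. As a function of the $L_z$, this determines $x_1$ and $u_0\gamma$. Together with the dual argument, we obtain $\mathrm{Out}(\Sym_2)$.

Now take letters $x,y\notin Y$ and $g\in\Sym_2$. With $R_x=\{1\}$ and $L_y=\{2g\}$, the value of $w$ has rank 0 exactly when $g\in J_w(x,Y,y)\gamma$. This gives $\mathrm{Set}(\Sym_2)$. With $\gamma$ trivial and $R_x=L_y=\{1\}$, the value of $w$ in $\PP_2^\tau$ has $|J_w(x,Y,y)|$ circles. This gives $\mathrm{Mult}(\mathbb{E})$ for the identities of $\PP_2^\tau$.

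For sufficiency, take a circle-free substitution $\varphi$, and let $Y$ be the set of letters sent to permutations. The case $k=0$ is covered by $\mathrm{Out}(\Sym_2)$, so let $k>0$. Both partitions of $\{1,2\}$ are invariant under $\Sym_2$, so Lemma~\ref{lem:cut} gives
\begin{equation}
\label{eq:cutP2}
w\varphi\cut=(x_1\varphi\cut)\cdots(x_k\varphi\cut).
\end{equation}
The value $w\varphi$ has rank 1 exactly when each $x_j\varphi$ is of the form $(L_{x_j},R_{x_j})$ and $R_{x_j}(u_j\varphi)$ meets $L_{x_{j+1}}$ for $0<j<k$. In that case its underlying partition is $(L_{x_1}(u_0\varphi)^{-1},R_{x_k}(u_k\varphi))$. Otherwise $w\varphi=w\varphi\cut$, and by \eqref{eq:rank0} and \eqref{eq:cutP2} its underlying partition is determined by $x_1$ and $x_k$. So $\mathrm{Set}(\Sym_2)$ implies $\overline{w\varphi}=\overline{w'\varphi}$.

If $\mathrm{Mult}(\mathbb{E})$ holds as well, the identity is balanced. Moreover, Proposition~\ref{prop:rees} applies to $x_1\cdots x_k$ and the corresponding word for $w'$. By \eqref{eq:cutP2} we get $w\varphi\cut=w'\varphi\cut$. Since $w\varphi$ and $w'\varphi$ have equal ranks, they have equally many circles.

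It remains to test the conditions. For $\mathrm{Mult}(\mathbb{E})$, use Lemma~\ref{lem:essential} with $F=1$. For $\mathrm{Set}(\Sym_2)$, identify $\Sym_2$ with the additive group of the field $\mathbb{F}_2$. Attach to a word $u$ the vector
\[
\mathbf{v}(u):=\bigl(1,(\occ_z(u)\bmod2)_{z\in\al(ww')}\bigr).
\]
For $\sigma\in\mathbb{F}_2$, all members of a list take the value $\sigma$ under $\gamma$ exactly when the linear form with coefficients $(\sigma,(z\gamma)_z)$ vanishes on their vectors. Hence two lists have the same set of values for every $\gamma$ exactly when their vectors span the same subspace. Each $u\in J_w(x,Y,y)$ belongs to the list of the essential triple $(x,\al(u),y)$, where $\al(u)\subseteq Y$, and the same holds for $w'$. So equality of the spans for essential triples implies it for all triples. It is tested by Gaussian elimination.\qed
\end{proof}

\begin{remark}
By \cite{Chen}, the condition $\mathrm{Mult}(\mathbb{E})$ describes the identities of $\mathcal{K}_3$. Thus $\PP_2^\tau$ has the same identities as $\PP_2\times\mathcal{K}_3$, in parallel with Proposition~\ref{prop:B4}(b).
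\end{remark}

The monoid $\PP_n$ contains the monoid of all transformations of $[n]$: a transformation $\alpha$ has the blocks $\{p: p\alpha=q\}\cup\{q'\}$ for $q\in[n]$. Identity checking in that submonoid is $\mathsf{coNP}$-complete for $n=3$ \cite{AVG} and for $n=4$ \cite{Kl12}. Hardness need not pass to a larger monoid \cite{Kl09}, so we give a direct reduction. It uses a variant of the construction by which \cite{AVG} forces letters into a subgroup.

\begin{lemma}
\label{lem:subgroup}
Fix a finite monoid $\M$ and an integer $\omega>0$ such that all $\omega$-th powers in $\M$ are idempotent. Given a finite nonempty $Z\subset X$, one can construct in polynomial time a word $f$ over $Z$ with the following property. For every substitution $\varphi$ into $\M$, the elements $(fzf)\varphi$ with $z\in Z$ lie in a subgroup with identity $f\varphi$. If $Z\varphi$ consists of units, then $f\varphi=1$.
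\end{lemma}

\begin{proof}
Let $f$ be the $\omega$-th power of the product of all words over $Z$ of length at most $|\M|$. Every element of the semigroup $T$ generated by $Z\varphi$ is the value of one of these words. Hence $f\varphi$ is an idempotent in the minimal ideal of $T$. That ideal is completely simple, so $(f\varphi)T(f\varphi)$ is a group. The last claim is clear.\qed
\end{proof}

\begin{theorem}
\label{thm:P34}
For $n\in\{3,4\}$, both \CI{\PP_n} and \CI{\PP_n^\tau} are $\mathsf{coNP}$-complete.
\end{theorem}

\begin{proof}
We use the following $\mathsf{NP}$-complete problem, one-in-three satisfiability without negations \cite[Problem~LO4]{GJ}. Given a family of 3-element subsets of $[m]$, called clauses, decide whether there are $s_1,\dots,s_m\in\{0,1\}$ with $s_i+s_j+s_k=1$ for each clause $\{i,j,k\}$.

Apply Lemma~\ref{lem:subgroup} to $\PP_n$ and $Z=\{a,b,z_1,\dots,z_m\}$. Take new letters $x,y$, and put
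\[
A:=(faf)^4,\quad B:=(fbf)^4,\quad Z_i:=fz_if,\quad e:=(fxf)^\omega.
\]
An \emph{expression} is a word in the symbols $A,Z_1,\dots,Z_m$; the exponent $-1$ abbreviates 11. Let $\mathcal{E}$ consist of the expressions
\[
AZ_iA^{-1}Z_i^{-1},\quad A^{-1}Z_iAZ_i^{-1}\quad(i\in[m]),\qquad Z_iZ_jZ_kA^{-1}\quad(\{i,j,k\}\text{ a clause}).
\]
Let $\mathcal{U}$ consist of all $Z_i$, all $E$ and $EA$ with $E\in\mathcal{E}$, and the mirror images of these expressions. Put
\[
H:=\begin{cases}(eAe)^3&\text{if }n=3,\\(eAe)^3(eBe)^3&\text{if }n=4,\end{cases}
\qquad W:=H\prod_{E\in\mathcal{U}}(eEe)^{12},
\]
and let $u:=W^{\omega+n-2}$ and $v:=W^\omega$. We show that $uyv\bumpeq vyu$ fails in $\PP_n$ if the instance has a solution, and holds in $\PP_n^\tau$ otherwise. Again we use the same symbol for a word and for its value.

Let $e_0$ be the transformation that sends 1 to 2 and fixes all other points. For $g\in\Sym_n$, the element $e_0ge_0$ has rank $n-1$ exactly when $\{2,\dots,n\}g$ does not contain both 1 and 2, that is, when $1g\in\{1,2\}$. Suppose in addition that $g^3=1$. If $1g=1$, then $(e_0ge_0)^3=e_0$. If $1g=2$, then $g=(1\,2\,p)$ for some $p$, and $(e_0ge_0)^3$ acts on $\{2,\dots,n\}$ as the transposition $(2\,p)$.

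Suppose that $s_1,\dots,s_m$ is a solution. Substitute $e_0$ for $x$, the cycle $(1\,2\,3)$ for $a$, the cycle $(1\,2\,n)$ for $b$, and $(1\,2\,3)^{s_i}$ for $z_i$. Then $f=1$, $e=e_0$, and every member of $\mathcal{U}$ takes the value 1 or $A$. Hence $W=H$. This element acts on $\{2,\dots,n\}$ as a transposition if $n=3$ and as a 3-cycle if $n=4$. So $v=e$, and $u$ is a nonidentity unit of $e\PP_ne\cong\PP_{n-1}$. A nonidentity permutation does not commute with the constant map onto a point that it moves. Therefore $uyv\ne vyu$ for a suitable $y\in e\PP_ne$.

Conversely, suppose that $uyv\bumpeq vyu$ fails in $\PP_n^\tau$. By Lemma~\ref{lem:basic}(b), we have $u\ne v$ under some substitution into $\PP_n$. Identify $f\PP_nf$ with $\PP_r$, where $r\le n$. Then $A,B,Z_i\in\Sym_r$, we have $A^3=B^3=1$, and $e$ is an idempotent of $\PP_r$.

If $e=1$, then $W=1$ and $u=v$. So $e$ is singular. Subgroups of rank at most $n-2$ have exponent dividing $n-2$, so $u\ne v$ forces $W^\omega$ to have rank at least $n-1$. It follows that $r=n$ and that $e$ and $W$ have rank $n-1$. Thus all the factors $eAe$, $eBe$, $eEe$ that occur in $W$ have rank $n-1$ and lie in the maximal subgroup containing $e$. In particular, $W=H$ and
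\begin{equation}
\label{eq:gate}
H^{n-2}\ne e.
\end{equation}

A half of a partition of rank $n-1$ has one of two forms. Either one point $p$ is an unmarked singleton (type $p$), or two points form a marked class (type $\{p,q\}$). All other classes are marked singletons. Gluing two such halves preserves the rank $n-1$ exactly when their types are equal, or one is $p$ and the other is $\{p,q\}$. Since an idempotent is determined by its halves, there are three cases.

\medskip\noindent\textbf{\emph{Case 1}}: the halves of $e$ have the same type.

For a permutation $g$, the element $ege$ has rank $n-1$ only if $g$ preserves this type. Then the idempotent $g^{-1}eg$ has the same halves as $e$, so $g$ commutes with $e$. As $A^3=B^3=1$, we get $H=e$, contrary to \eqref{eq:gate}.

\medskip\noindent\textbf{\emph{Case 2}}: after renumbering the points, $e=e_0$.

We have $1A\in\{1,2\}$. If $1A=1$, then $(eAe)^3=e$. This gives $H=e$ for $n=3$ and $H^2=e$ for $n=4$, contrary to \eqref{eq:gate}. So we may assume that $A=(1\,2\,3)$.

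Every member of $\mathcal{U}$ maps 1 into $\{1,2\}$. Thus $1Z_i=1A^{s_i}$ for some $s_i\in\{0,1\}$. For $E\in\mathcal{E}$, both $1E$ and $1EA$ lie in $\{1,2\}$, which forces $1E=1$. The first two kinds of expressions in $\mathcal{E}$ now give $2Z_i=1Z_iA$ and $3Z_i=1Z_iA^{-1}$. So $Z_i$ agrees with $A^{s_i}$ on $\{1,2,3\}$. The expression of a clause gives $s_i+s_j+s_k\equiv1\pmod3$, and hence $s_i+s_j+s_k=1$. We have found a solution.

\medskip\noindent\textbf{\emph{Case 3}}: after renumbering the points, $e=e_0^*$.

Replace $e$ by $e^*$, and replace $A,B,Z_i$ by their inverses. We have $(ege)^*=e^*g^{-1}e^*$, and $\mathcal{U}$ is closed under mirror images, so all the rank conditions persist. The new value of $H$ is conjugate to $H^*$ in the maximal subgroup containing $e^*$, so \eqref{eq:gate} persists as well. The argument of Case~2 now yields a solution.\qed
\end{proof}

We can now complete the classification.

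\begin{corollary}
Identity checking is $\mathsf{coNP}$-complete in $\B_n$ and $\B_n^\tau$ for $n\ge4$, and in $\PP_n$ and $\PP_n^\tau$ for $n\ge3$. For all other monoids in these four families except $\B_3^\tau$, it is in $\mathsf{P}$.
\end{corollary}

\begin{proof}
The monoids $\B_1^\tau$, $\B_2^\tau$, and $\PP_1^\tau$ are commutative, so their identities are the balanced ones. In their finite quotients $\B_1$, $\B_2$, and $\PP_1$, an identity can be checked one letter at a time. In view of Theorems~\ref{thm:quasi}--\ref{thm:P34}, only the degrees $n\ge5$ remain. They are covered by the approach of \cite{AVG,KV2}, of which we give a short version.

Let $\M$ be $\B_n$ or $\PP_n$ with $n\ge5$. Identity checking is $\mathsf{coNP}$-complete in every finite nonsolvable group \cite{HLMS}, and so in $\Sym_n$. Given an identity over a set $Z$, replace each letter $z$ by the word $fzf$ of Lemma~\ref{lem:subgroup}. Call the result $u\bumpeq v$, and let $y$ be a new letter.

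If the given identity holds in $\Sym_n$, it holds in every subgroup of $\M$. Then $\M$ satisfies $u\bumpeq v$, and $\M^\tau$ satisfies $uyv\bumpeq vyu$. If the given identity fails in $\Sym_n$, then $u$ and $v$ can take distinct values $g,h\in\Sym_n$. Were $gyh=hyg$ for all $y\in\Sym_n$, the element $h^{-1}g\ne1$ would be central in $\Sym_n$. So $uyv\bumpeq vyu$ fails in $\M$.\qed
\end{proof}

Our lower bound for $\B_3^\tau$ comes from a subexponential reduction and therefore needs ETH. We do not know whether \CI{\B_3^\tau} is complete, under polynomial time reductions, for some natural class of problems solvable in quasipolynomial time.

\end{document}
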